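\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\CMT}{\mathcal{CMT}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\textup{top}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Lip}{Lip}
\setlist{itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Constant slope without summability\\ for maps on tame graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a transitive, countably Markov map of a tame graph. We prove that $f$ is conjugate to a countably affine graph map of constant slope $\lambda$ if and only if its transition matrix has a nonnegative $\lambda$-eigenvector with $v_j=o(\lambda^{t(j)})$, where $t(j)$ is the time which a fixed partition arc needs to cover the arc $j$. This answers a question of Barto\v s, Bobok, Pyrih, Roth and Vejnar. The growth condition can be dropped on finite graphs, and on no other tame graph. A conjugate map with slopes at most $\lambda$ exists exactly when $\lambda\ge e^{\htop(f)}$. Finally, every continuous map of a tame graph with finite positive entropy has Lipschitz constant $e^{\htop(f)}$ in some compatible metric of Hausdorff dimension one. This settles the second question of the same authors and a question of S.~Roth and Z.~Roth about interval maps.

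\medskip
\noindent\emph{Classification:} Primary 37E25; Secondary 37B40, 37B45.

\noindent\emph{Keywords:} tame graph, countably Markov map, constant slope, eigenvector, entropy, Hausdorff dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper decides when a transitive, countably Markov map of a tame graph has a \emph{model} of constant slope $\lambda$, that is, when it is topologically conjugate to a countably affine graph map with this slope. The answer depends only on the transition matrix, which must have an eigenvector satisfying a mild growth condition. We also find the graphs on which that condition is automatic, the exact range of bounded slopes, and the best Lipschitz constant available in a metric of Hausdorff dimension one.

Constant slope models go back to Parry \cite{Pa} and to Milnor and Thurston \cite{MT}; finite graphs were treated by Alsed\`a and Misiurewicz \cite{AM}. A map with countably many laps may have no such model. For Markov interval maps, Bobok \cite{Bo} tied the problem to summable eigenvectors of the transition matrix (see also \cite{BB}). Misiurewicz and Roth \cite{MR} showed that a continuous mixing Markov interval map is conjugate to a constant slope map of a subinterval of $[-\infty,\infty]$ exactly when there is an eigenvector, summable or not. Tame graphs were introduced by Barto\v s, Bobok, Pyrih, Roth and Vejnar, whose theorem is the strongest result known to us in that setting.

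\begin{theorem}[{\cite[Theorem 3.2]{BBPRV}}]\label{t:old}
Let $f$ be a mixing, countably Markov map of a tame graph and let $\lambda>1$. If $f$ has a model of constant slope $\lambda$, then its transition matrix has a nonnegative $\lambda$-eigenvector. If there is a summable one, then $f$ has such a model.
\end{theorem}

Neither implication can be reversed, and \cite[Question 3.10]{BBPRV} asks for a condition on the matrix which closes the gap.

\subsection{Tame graphs and their partitions}

All continua below are nondegenerate; for standard facts about them we refer to \cite{Na}. A continuum $G$ is a \emph{tame graph} if its endpoints and branchpoints form a set with countable closure. An arc $i\subset G$ is \emph{free} if $i^\circ$, the arc without its two ends, is open in $G$. A \emph{tame partition} is a countable family $\P$ of free arcs with disjoint interiors whose compact \emph{vertex set} $P=G\setminus\bigcup_{i\in\P}i^\circ$ is countable.

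We use the following facts from \cite[Section 1.1]{BBPRV}. A tame graph is a one-dimensional Peano continuum, it has a tame partition, and its subcontinua are tame graphs. The points without a finite graph neighbourhood form a countable set, which is empty only if $G$ is a finite graph.

An indexed family of sets is \emph{null} if for each $\eps>0$ only finitely many of them have diameter above $\eps$.

\begin{lemma}\label{l:tame}
Let $\P$ be a tame partition of $G$ with vertex set $P$.
\begin{enumerate}
\item $\P$ is null.
\item An arc with both ends in $P$ contains each $j\in\P$ whose interior it meets.
\item A map $u$ from $G$ to a metric space is continuous, provided that it is continuous on $P$ and on each $i\in\P$ and that $(u(i))_{i\in\P}$ is null.
\item For each $\eps>0$ there are disjoint free arcs $J_1,\dots,J_r\subset G\setminus P$ and disjoint compact sets $K_1,\dots,K_m$, all of diameter less than $\eps$, with $G\setminus\bigcup_k J_k^\circ=\bigcup_l K_l$.
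\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise a sequence of distinct arcs converges in the Hausdorff metric to a nondegenerate continuum. Each open set $j^\circ$ meets only one arc of $\P$, so the limit lies in the countable set $P$, which is absurd.

(ii) The intersection of the arc with $j^\circ$ is closed and open in $j^\circ$.

(iii) Let $x_n\to x$. By passing to subsequences, the only case to consider is that the $x_n$ lie in distinct arcs $i_n$. Let $x_n'$ be an end of $i_n$. Then $x_n'\to x\in P$ by (i), and the distance from $u(x_n)$ to $u(x_n')$ tends to zero.

(iv) Subdivide so that all arcs have diameter less than $\eps/3$, and split the vertex set into finitely many relatively clopen sets $C_l$ of diameter less than $\eps/3$. By (i), only finitely many arcs join two different sets $C_l$. Choose an arc $J_k$ in the interior of each of these. Let $K_l$ consist of $C_l$ and of the arcs and remnants of arcs attached to it. It is compact by (i).
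\end{proof}

As in \cite{BBPRV}, a tame graph $G'\subset\bbr^3$ is \emph{countably affine} if it has a tame partition into line segments; their total length may be infinite. A continuous map $g\colon G'\to G'$ is a \emph{countably affine graph map} if it is affine on each segment of some such partition. It has \emph{constant} (\emph{bounded}) \emph{slope} $\lambda$ if it multiplies the length of each of these segments by exactly (at most) $\lambda$. Thus a model of $f\colon G\to G$ is a countably affine graph map $g=\phi\circ f\circ\phi^{-1}$, where $\phi\colon G\to G'$ is a homeomorphism. Length, meaning one-dimensional Hausdorff measure in $\bbr^3$, is denoted by $\ell$.

\subsection{Aims and plan of the paper}

Our first aim is to replace the two conditions of Theorem~\ref{t:old} by a single one, assuming transitivity instead of mixing. In \cite{BBPRV} the model is built from a path metric, and summability makes this metric compatible with the topology. We avoid the metric and show that every nonatomic measure of full support which is finite on the partition arcs can be realized as length.

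Section~\ref{s:markov} sets up the symbolic dynamics. Section~\ref{s:main} states the results on models and proves the criteria for constant and bounded slope. Section~\ref{s:finite} determines the graphs on which any eigenvector suffices. Section~\ref{s:lip}, which needs no Markov structure, answers \cite[Question 5.5]{BBPRV} and the question on interval maps from \cite{RR}.

\section{Transitive Markov maps}\label{s:markov}

A \emph{Markov partition} for a continuous map $f\colon G\to G$ is a tame partition $\P$ such that $f$ is injective on each $i\in\P$, and $f(i)\supset j$ whenever $f(i)$ meets $j^\circ$. We write $f\in\CMT(G)$ if $f$ comes with an infinite Markov partition and is transitive: for nonempty open sets $U,U'$, some $f^n(U)$ with $n\ge1$ meets $U'$. The class studied in \cite{BBPRV} consists of the mixing members of $\CMT(G)$.

The \emph{transition matrix} $M$ has $m_{ij}=1$ if $f(i)\supset j$ and $m_{ij}=0$ otherwise, and $m_{ij}(n)$ denotes an entry of $M^n$. A \emph{path} of length $n$ is a word $i_0\cdots i_n$ with all $m_{i_ki_{k+1}}=1$. Its \emph{cylinder} is
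\[
[i_0\cdots i_n]=i_0\cap f^{-1}(i_1)\cap\dots\cap f^{-n}(i_n).
\]
Let $\Sigma$ be the space of infinite paths, with the shift $\sigma$, and let $Q=\bigcup_{n\ge0}f^{-n}(P)$. For irreducible $M$, the number $\lambda_M=\limsup_n m_{ii}(n)^{1/n}$ does not depend on $i$, and $M$ is \emph{recurrent} if $\lambda_M<\infty$ and $\sum_n m_{ii}(n)\lambda_M^{-n}=\infty$.

For mixing maps the next lemma is essentially \cite[Lemma 2.5, Theorem 4.8, Corollary 4.9]{BBPRV}. Its first two parts do not use transitivity.

\begin{lemma}\label{l:code}
Let $f\in\CMT(G)$.
\begin{enumerate}
\item $f(P)\subset P$, and $Q$ is countable.
\item The cylinder $[i_0\cdots i_n]$ is an arc which $f^n$ maps homeomorphically onto $i_n$. Its interior is $\bigcap_{k\le n}f^{-k}(i_k^\circ)$. A point of $j^\circ$ has exactly $m_{ij}(n)$ preimages under $f^n$ in $i$.
\item $M$ is irreducible. Along each $\omega\in\Sigma$ the cylinders shrink to a point $\psi(\omega)$. Hence each open set is, up to a countable set, a disjoint union of interiors of cylinders contained in it.
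\item $\psi\colon\Sigma\to G$ is continuous and $\psi\circ\sigma=f\circ\psi$. The set $\psi^{-1}(Q)$ is countable, and $\psi$ maps its complement bijectively onto $G\setminus Q$.
\item $\htop(f)=\log\lambda_M>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $x\in P$ and $f(x)\in j^\circ$. Take $x_n\to x$ with $x_n\in i_n\in\P$. Then $f(i_n)\supset j$ for large $n$. By uniform continuity and Lemma~\ref{l:tame}(i), only finitely many arcs cover $j$, so $x$ is an end of one of them, say $i$. But then an end of the arc $f(i)$ lies in the interior of its subarc $j$, which is impossible. Each point has countably many preimages, so $Q$ is countable.

(ii) The first statement follows by induction. If $f^n(x)\notin P$, then by (i) no earlier iterate of $x$ lies in $P$. This gives the other two.

(iii) Irreducibility follows from (ii) and transitivity. Suppose the cylinders along $\omega$ intersect in an arc $J$. Then $f^n(J^\circ)\subset\omega_n^\circ$ for all $n$. Some point of $J^\circ$ returns to $J^\circ$, so $\omega$ is periodic. The orbit of the open set $J^\circ$ then stays in finitely many arcs, contrary to transitivity. For the last statement take, for each point of the open set outside $Q$, the first cylinder around it which fits in the set.

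(iv) Continuity and the relation with $\sigma$ follow from (iii). A point outside $Q$ has a unique itinerary. If $\psi(\omega)=x$ and $f^n(x)\in P$, then $x$ is an end of $[\omega_0\cdots\omega_n]$. Two subarcs with disjoint interiors cannot both contain this end, so $x$ and $\omega_0\cdots\omega_n$ determine $\omega$.

(v) By (iv), $\psi$ gives an entropy preserving bijection between the nonatomic ergodic probability measures of $\sigma$ and of $f$. Ergodic measures with atoms have entropy zero. The supremum of the entropies is $\htop(f)$ by the variational principle, and $\log\lambda_M$ by Gurevich's theorem \cite{Gu,Ki}. An infinite irreducible matrix has at least two first return loops at each state, so $\lambda_M>1$.
\end{proof}

\section{Models of constant and bounded slope}\label{s:main}

Let $f\in\CMT(G)$. By a \emph{$\lambda$-eigenvector} we mean a nonzero $v\in[0,\infty)^{\P}$ with $Mv=\lambda v$. By irreducibility its entries are positive. Fix any arc $b\in\P$ and put
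\[
t(j)=\min\{n\ge0\colon f^n(b)\supset j\}.
\]
The equation $M^nv=\lambda^nv$ gives $v_j\le\lambda^{t(j)}v_b$, so every $\lambda$-eigenvector satisfies $v_j=O(\lambda^{t(j)})$. We write $v_j=o(\lambda^{t(j)})$ if for each $\eps>0$ only finitely many $j$ have $v_j\ge\eps\lambda^{t(j)}$.

\subsection{The main theorems}

\begin{theorem}\label{t:main}
For $f\in\CMT(G)$ and $\lambda>1$ the following are equivalent:
\begin{enumerate}
\item $f$ has a model of constant slope $\lambda$;
\item $M$ has a $\lambda$-eigenvector with $v_j=o(\lambda^{t(j)})$;
\item $M$ has a $\lambda$-eigenvector with $\lambda^{-n}v_{\omega_n}\to0$ for every $\omega\in\Sigma$.
\end{enumerate}
Conditions \textup{(ii)} and \textup{(iii)} describe the same eigenvectors, and these are exactly the length vectors $(\ell(\phi(i)))_{i\in\P}$ of the models in \textup{(i)}.
\end{theorem}

The second theorem shows when the growth condition is needed.

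\begin{theorem}\label{t:finite}
Let $G$ be a tame graph.
\begin{enumerate}
\item If $G$ is a finite graph, $f\in\CMT(G)$ and $\lambda>1$, then every $\lambda$-eigenvector satisfies $v_j=o(\lambda^{t(j)})$. So $f$ has a model of constant slope $\lambda$ if and only if $M$ has a $\lambda$-eigenvector.
\item If $G$ is not a finite graph, then some mixing $f\in\CMT(G)$ of finite entropy has no model of constant slope, although $M$ has a $\lambda$-eigenvector for every $\lambda\ge e^{\htop(f)}$.
\end{enumerate}
\end{theorem}

For bounded slope, the sufficient condition in \cite[Theorem 3.5]{BBPRV} is a summable positive solution of $Mv\le\lambda v$ with equality in all but finitely many coordinates. In fact entropy is the only obstruction.

\begin{theorem}\label{t:bounded}
A map $f\in\CMT(G)$ has a model of bounded slope $\lambda$ if and only if $\lambda\ge e^{\htop(f)}$. The model can then be chosen with slope exactly $\lambda$ outside the image of one prescribed arc $b\in\P$. If $M$ is recurrent, then $f$ has a model of constant slope $e^{\htop(f)}$.
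\end{theorem}

The last statement was obtained in \cite[Remark 3.4]{BBPRV} for locally eventually onto maps. We begin with the necessity parts.

\begin{lemma}\label{l:nec}
Let $\phi\circ f\circ\phi^{-1}$ be a model of bounded slope $\lambda>0$, and put $\mu(B)=\ell(\phi(B))$ and $v_i=\mu(i)$. Then $0<v_i<\infty$, $Mv\le\lambda v$ and $\lambda\ge\lambda_M$. If the slope is constant, then $Mv=\lambda v$,
\[
\mu([i_0\cdots i_n])=\lambda^{-n}v_{i_n},
\]
and $v$ satisfies Theorem~\ref{t:main}\textup{(iii)}.
\end{lemma}

\begin{proof}
The measure $\mu$ has no atoms and is positive on arcs. The segments of the model cover all but countably many points. So $\mu(f(B))\le\lambda\mu(B)$ for each arc $B$ on which $f$ is injective, with equality if the slope is constant. In particular $Mv\le\lambda v$ in $[0,\infty]^\P$.

By Lemma~\ref{l:code}(iii), $\phi$ maps some cylinder $[i_0\cdots i_n]$ into a segment, so $v_{i_n}<\infty$. By irreducibility all entries are finite. Now $m_{bb}(n)v_b\le\lambda^nv_b$ gives $\lambda\ge\lambda_M$. For constant slope we get the two stated equalities. The measures of the cylinders along an infinite path then decrease to the measure of a point, which is zero.
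\end{proof}

\subsection{Measures from positive vectors}

Let $v$ be a positive vector with $Mv$ finite, and put $\lambda_i=(Mv)_i/v_i$. Let $\mathbb P_i$ be the law of the Markov chain with transition probabilities $m_{jk}v_k/(\lambda_jv_j)$ started at $i$. The measure $\nu=\sum_iv_i\mathbb P_i$ on $\Sigma$ satisfies
\begin{equation}\label{e:nu}
\nu\{\omega\colon\omega_0\cdots\omega_n=i_0\cdots i_n\}=\frac{v_{i_n}}{\lambda_{i_0}\cdots\lambda_{i_{n-1}}}
\end{equation}
for each path $i_0\cdots i_n$. These are the cylinder weights used in \cite{BR,BBPRV}.

\begin{proposition}\label{p:measure}
If $\nu$ has no atoms, then $\mu=\psi_*\nu$ is nonatomic and has full support, $\mu(i)=v_i$, and
\begin{equation}\label{e:conf}
\mu(f(B))=\lambda_i\,\mu(B)\qquad\text{for all Borel sets }B\subset i,\ i\in\P.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:code}(iv), $\mu$ has no atoms and $\mu([i_0\cdots i_n])$ equals \eqref{e:nu}. Nonempty open sets contain cylinders, so the support is full. Both sides of \eqref{e:conf} are finite nonatomic measures on $i$. They agree on $i$ itself by the definition of $\lambda_i$, and on $[i\,i_1\cdots i_n]$ because its image is $[i_1\cdots i_n]$. By Lemma~\ref{l:code}(iii) they agree on open sets, hence everywhere.
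\end{proof}

\subsection{Realizing a measure as length}

Placing the vertices on a line and each arc, as a zig-zag, in its own plane is the method of \cite[Theorem 3.8]{BBPRV}. Two changes remove the need for finite total length. We position the vertices by means of clopen sets, and we keep the zig-zags small however long they are.

\begin{theorem}\label{t:real}
Let $\P$ be a tame partition of $G$ and let $\mu$ be a nonatomic Borel measure of full support with $\mu(i)<\infty$ for all $i\in\P$. Then there is an embedding $\phi\colon G\to\bbr^3$ such that each $\phi(i)$ is a finite union of segments and $\ell(\phi(B))=\mu(B)$ for every Borel set $B$.
\end{theorem}

\begin{proof}
The countable compact space $P$ has clopen subsets $C_1,C_2,\dots$ which separate its points. By Lemma~\ref{l:tame}(i), only finitely many arcs have exactly one end in $C_k$. Choose $r_k>0$ so that $r_k\le2^{-k-1}\mu(i)$ for each of these arcs $i$, and so that $r_{k+1}\le r_k/3$. The function
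\[
\pi=\sum_{k\ge1}r_k\mathbf 1_{C_k}\colon P\to\bbr
\]
is continuous, and it is injective because $r_k>\sum_{l>k}r_l$. If $x_i,y_i$ are the ends of $i$, then
\[
0<\delta_i:=|\pi(x_i)-\pi(y_i)|\le\mu(i)/2.
\]
By uniform continuity, only finitely many $\delta_i$ exceed any given positive number.

Regard $\bbr$ as an axis in $\bbr^3$ and choose distinct half-planes $\Pi_i$, $i\in\P$, bounded by it. Define $s_i>0$ by $\delta_i\sqrt{1+s_i^2}=\mu(i)$. In $\Pi_i$, over the interval between $\pi(x_i)$ and $\pi(y_i)$, draw the graph of a piecewise linear function with finitely many pieces and slopes $\pm s_i$ which vanishes exactly at the two ends. By using small teeth we keep its height below $\delta_i$. This polygonal arc has length $\mu(i)$ and diameter at most $2\delta_i$.

Put $\phi=\pi$ on $P$. Send $z\in i$ to the point of the polygonal arc whose distance from $\pi(x_i)$, measured along it, is the measure of the subarc of $i$ from $x_i$ to $z$. The assumptions on $\mu$ make this a homeomorphism on $i$ carrying $\mu$ to length. The map $\phi$ is injective, and it is continuous by Lemma~\ref{l:tame}(iii).
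\end{proof}

\begin{corollary}\label{c:model}
In the situation of Theorem~\ref{t:real}, let $f\colon G\to G$ be continuous and injective on each $i\in\P$, and let \eqref{e:conf} hold with constants $\lambda_i\in(0,\infty)$. Then $g=\phi\circ f\circ\phi^{-1}$ is a model of $f$ with slope $\lambda_i$ on $\phi(i)$.
\end{corollary}

\begin{proof}
Let $R$ consist of $\phi(P)$ and all corners of the polygonal arcs. This set is countable and closed, and so is $R\cup g^{-1}(R)$. The components of the complement of the latter set in $\phi(G)$ are open segments, whose closures form a tame partition. The map $g$ sends a component lying in $\phi(i)$ injectively into a segment and multiplies all lengths by $\lambda_i$. So it is affine there.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:nec}, the length vector of a model satisfies (iii). Conversely, for a $\lambda$-eigenvector formula \eqref{e:nu} gives
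\begin{equation}\label{e:atom}
\nu(\{\omega\})=\lim_{n\to\infty}\lambda^{-n}v_{\omega_n}.
\end{equation}
So (iii) says that $\nu$ has no atoms. Proposition~\ref{p:measure} and Corollary~\ref{c:model} then give a model of constant slope $\lambda$ with length vector $v$.

Let $v$ satisfy (iii) and let $\eps>0$. Consider the paths $i_0\cdots i_n$ with $i_0=b$ and $\lambda^{-n}v_{i_n}\ge\eps$. By \eqref{e:nu} they form a tree with at most $v_b/\eps$ paths of each length. It has no infinite branch, so by K\"onig's lemma it is finite. If $v_j\ge\eps\lambda^{t(j)}$, then a shortest path from $b$ to $j$ belongs to the tree. Hence $v$ satisfies (ii).

Let $v$ satisfy (ii), let $\eps>0$, and let $F$ be the finite set where $v_j\ge\eps\lambda^{t(j)}$. For $\omega\in\Sigma$ we have $t(\omega_n)\le t(\omega_0)+n$, and therefore
\[
\lambda^{-n}v_{\omega_n}\le\eps\lambda^{t(\omega_0)}+\lambda^{-n}\sum_{j\in F}v_j.
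\]
This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Necessity follows from Lemmas~\ref{l:nec} and~\ref{l:code}(v). Let $\lambda\ge\lambda_M$. We use the classical first passage vector \cite{Pr,VJ}. Let $v_i$ be the sum of $\lambda^{-n}$ over the paths from $i$ to $b$ which meet $b$ only at their end, $n$ being the length of the path; thus $v_b=1$. Let $\Phi(z)$ be the sum of $z^n$ over the first return loops at $b$. Since
\[
\sum_{n\ge0}m_{bb}(n)z^n=\sum_{k\ge0}\Phi(z)^k,
\]
we have $\Phi(z)<1$ for $z<1/\lambda_M$. By monotone convergence $\Phi(1/\lambda)\le1$, and equality holds if $M$ is recurrent and $\lambda=\lambda_M$. For $i\ne b$ we have $0<\lambda^{-t(i)}v_i\le\Phi(1/\lambda)$, so $v$ is positive and finite. Splitting off the first step of a path gives
\[
\lambda_i=\lambda\quad(i\neq b),\qquad\lambda_b=\lambda\,\Phi(1/\lambda)\le\lambda.
\]

It remains to show that $\nu$ has no atoms. For $i\ne b$, a first passage path of length $n$ from $i$ to $b$ has $\mathbb P_i$-probability $\lambda^{-n}/v_i$, and these numbers add up to one. Hence almost every infinite path visits $b$ infinitely often. There are at least two first return loops, so their probabilities are bounded by some $\theta<1$. A single path with infinitely many visits thus has probability at most $\theta^k$ for every $k$. Now apply Proposition~\ref{p:measure} and Corollary~\ref{c:model}.
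\end{proof}

\subsection{Discussion}

Every bounded eigenvector satisfies Theorem~\ref{t:main}(iii), so Theorem~\ref{t:old} is a special case. The total length of a model is $\sum_iv_i$, so summability singles out the models of finite length.

Infinite length explains why our results do not conflict with earlier counterexamples. The interval maps of \cite{BR}, whose conjugates have Lipschitz constants bounded away from $e^{\htop(f)}$, are considered on an interval of finite length. The transitive counterexample of \cite{MR} concerns subintervals of $[-\infty,\infty]$, where length can fail to be locally finite only at the two ends. On a countably affine arc this can also happen at interior points.

\section{Graphs on which every eigenvector gives a model}\label{s:finite}

\subsection{Finite graphs}

Atoms were excluded for mixing interval maps in \cite{MR}, by showing that one atom forces too many others. We follow the same principle. The bound \eqref{e:thin} below is a form of Thomsen's summability condition for an exit of a directed graph \cite[Section 5]{Th}.

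\begin{proof}[Proof of Theorem~\ref{t:finite}\textup{(i)}]
By Theorem~\ref{t:main} and \eqref{e:atom}, it suffices to derive a contradiction from $\nu(\{\omega\})=\delta>0$. Put $\Gamma_j=\sum_{k\ge0}\lambda^{-k}m_{\omega_0j}(k)$. A path of length $k$ from $\omega_0$ to $\omega_n$, continued by $\omega_{n+1}\omega_{n+2}\cdots$, is an atom of mass $\delta\lambda^{n-k}$. For fixed $n$ these atoms are distinct, since different lengths give different masses. Hence
\begin{equation}\label{e:thin}
\lambda^n\Gamma_{\omega_n}\le v_{\omega_0}/\delta\qquad\text{for all }n.
\end{equation}
Choose $d\ge1$ with $f^d(\omega_0)\supset\omega_0$ and put
\[
F=f^d,\quad\Lambda=\lambda^d,\quad\alpha_n=\omega_{nd},\quad H_n=F^n(\omega_0),\quad\beta_n=\Lambda^n\Gamma_{\alpha_n}.
\]
The continua $H_n$ increase, $\alpha_n\subset H_n$, and $(\beta_n)$ is bounded.

\emph{Step 1: counting preimages.} If $j^\circ$ meets $H_m$, then $\Gamma_j\ge\Lambda^{-m}$. So there is an integer $C\ge1$ such that
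\begin{equation}\label{e:late}
\alpha_n^\circ\cap H_m=\emptyset\qquad\text{whenever }n\ge m+C.
\end{equation}
Next, $\Lambda\Gamma_{\alpha_{n+1}}\ge\sum_j\Gamma_jm_{j\alpha_{n+1}}(d)$. For $y\in\alpha_{n+1}^\circ$, each $F$-preimage of $y$ contributes a term $\Gamma_j$ to this sum, where $j^\circ$ contains the preimage. One preimage lies in $\alpha_n^\circ$, so $\beta_{n+1}\ge\beta_n$. If a second one lies in $H_{n+K}$, then $\beta_{n+1}\ge\beta_n+\Lambda^{-K}$. Therefore, for each fixed $K$ and all large $n$,
\begin{equation}\label{e:one}
\text{each }y\in\alpha_{n+1}^\circ\text{ has exactly one $F$-preimage in }H_{n+K},\text{ and it lies in }\alpha_n^\circ.
\end{equation}

\emph{Step 2: rays.} Fix a finite tame partition of $G$ with a vertex in $H_0$. Call its arcs \emph{edges} and its vertices \emph{nodes}. Let $e$ be an edge contained in no $H_n$. Each component of $H_n\cap e$ contains an end of $e$, because $H_n$ is arcwise connected and contains a node. For an end $z$ of $e$, the union over $n$ of the components containing $z$ is an interval starting at $z$. We call it a \emph{ray} and order it away from $z$. The two rays in $e$ are disjoint. Let $s$ be the number of rays.

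By \eqref{e:late}, for large $n$ the set $\alpha_n^\circ$ contains no node and $\alpha_n$ lies in a ray $R_n$. Let $c_n$ be the far end of $\alpha_n$ and put $T_n=\{x\in R_n\colon x\ge c_n\}$. For $y\in\alpha_n^\circ$ and $m\ge n$, the set $H_m\setminus\{y\}$ has two components. The \emph{outer} one consists of the points of $R_n\cap H_m$ beyond $y$, and we call the other one \emph{inner}. For large $n$ the inner component contains $H_1$, which is connected, misses $y$ and contains a node. In particular $T_n\cap H_0=\emptyset$.

Put $K=sC$, and take $N$ so that these statements and \eqref{e:one} hold for all $n\ge N$. We claim that
\begin{equation}\label{e:out}
F(T_n\cap H_{n+K})\subset T_{n+1}\qquad(n\ge N).
\end{equation}
Let $y\in\alpha_{n+1}^\circ$ and let $x$ be its preimage from \eqref{e:one}. Then $F$ maps $H_{n+K}\setminus\{x\}$ into $H_{n+K+1}\setminus\{y\}$. It sends the two components into different components, since it maps a neighbourhood of $x$ homeomorphically onto a neighbourhood of $y$. As $F(H_0)=H_1$, the inner component goes into the inner one. So $T_n\cap H_{n+K}$ is mapped into $R_{n+1}$ beyond $y$. Since $y$ was arbitrary, \eqref{e:out} follows.

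\emph{Step 3: an invariant set.} Two of the arcs $\alpha_N,\alpha_{N+C},\dots,\alpha_{N+sC}$ lie in the same ray, and by \eqref{e:late} the later one lies beyond the earlier one. After increasing $N$ we thus have $\alpha_{N+q}\subset T_N$ for some $1\le q\le K$. Since $\alpha_{n+q}\subset H_{n+K}$ and $F(\alpha_{n+q})\supset\alpha_{n+q+1}$, induction and \eqref{e:out} give $\alpha_{n+q}\subset T_n$ for all $n\ge N$.

So $c_n<c_{n+q}<c_{n+2q}<\cdots$ in $R_n$, and by \eqref{e:late} this sequence passes every point of $R_n$. Hence $T_n$ is a union of arcs $[c_m,c_{m+q}]\subset T_m\cap H_{m+K}$ with $m\ge n$. By \eqref{e:out}, the set $W=\bigcup_{n\ge N}T_n$ satisfies $F(W)\subset W$. It contains $\alpha_{N+q}$ and misses $\omega_0$.

However, the path along $\omega$ from $\omega_0$ to $\alpha_{N+q}$ extends to a loop. Running through this loop $d$ times yields a path from $\alpha_{N+q}$ to $\omega_0$ whose length is divisible by $d$. So some $F^k(\alpha_{N+q})$ contains $\omega_0$, a contradiction.
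\end{proof}

\subsection{All other tame graphs}

The obstruction below is a chain of arcs which can be entered only at its start. It comes from \cite{MR} and \cite[Example 3.11]{BBPRV}, where it excludes one slope on one fan. We have to build it on an arbitrary graph and make it exclude all slopes.

\begin{proof}[Proof of Theorem~\ref{t:finite}\textup{(ii)}]
\emph{Step 1: removable arcs.} The points without a finite graph neighbourhood form a nonempty countable compact set $S$. Let $p$ be isolated in $S$. Triangulate the locally finite graph $G\setminus S$. The edges, which we call \emph{blocks}, form a tame partition of $G$ with a vertex set $V\supset S$. No block meets $S$, and each vertex outside $S$ is isolated in $V$ and belongs to finitely many blocks. We shall repeatedly cut blocks into finitely many parts, keeping the names and these properties.

At least one of the following holds:
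\begin{itemize}
\item[(I)] $p$ is a limit of endpoints of $G$ different from $p$;
\item[(II)] every neighbourhood of $p$ contains a simple closed curve.
\end{itemize}
Indeed, the component of $p$ in a set $K_l$ from Lemma~\ref{l:tame}(iv) is a small neighbourhood of $p$ with finite boundary. If (I) and (II) both failed, it would be a dendrite with finitely many endpoints, hence a finite tree. Fix a case which holds.

Choose disjoint arcs $A_0,A_1,\dots$ converging to $p$, each contained in a block, and denote the ends of $A_n$ by $a_n,a_n'$. In case (I), let $a_n'$ be an endpoint of $G$ and let $a_n$ be interior to the block. In case (II), let $A_n$ lie in the interior of the block and on a simple closed curve disjoint from $A_0,\dots,A_{n-1}$. Subdivide so that the $A_n$ are blocks. Deleting their interiors in $G$ one at a time preserves connectedness, so
\[
D=G\setminus\bigcup_n\operatorname{int}_GA_n
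\]
is a continuum, hence a Peano continuum. It contains $p$ and all the other blocks.

The points of $D\cap A_n$ are endpoints of $D$. So there is a short arc $L\subset D$ from $p$ to a vertex $l_0$ which misses $S\setminus\{p\}$ and all the $A_n$. Bisect each block of $D$, so that a block not contained in $L$ has at most one end on $L$.

\emph{Step 2: a walk through all blocks.} By a \emph{walk} we mean a continuous map $\gamma\colon[0,1]\to G$ such that $\gamma^{-1}(V)$ is countable and contains $0$ and $1$, and each complementary interval is mapped homeomorphically onto the interior of a block. By uniform continuity a walk crosses each block finitely often. An arc between two vertices gives a walk by Lemma~\ref{l:tame}(ii).

Some walk in $D$ crosses every block of $D$. To see this, start with a homeomorphism from a compact set $X\subset[0,1]$ containing $0$ and $1$ onto the countable compact set $V\cap D$. Extend it over each gap of $X$ by an arc in $D$. Since $D$ is uniformly locally arcwise connected, these arcs can be taken to form a null family. Each vertex in $D\setminus S$ corresponds to an isolated point of $X$, hence to an end of a gap. At that end insert round trips along the finitely many blocks of $D$ at this vertex. The resulting map is continuous by Lemma~\ref{l:tame}(iii).

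Prolong it to a walk from $p$ to $p$ in $D\cup A_0$ which crosses $A_0$ exactly twice, and finish by running along $L$ from $p$ to $l_0$. Call this walk $\gamma$. Let $c_I\ge1$ be the number of its crossings of a block $I\subset D$. When a block is subdivided, its parts inherit this number.

\emph{Step 3: levels.} Let $L_k=[l_k,l_{k+1}]$, $k\ge0$, be the consecutive blocks of $L$, so that $l_k\to p$. We give each block $I\subset D$ a level $k(I)\ge0$. The level of $L_k$ is $k$. A block not in $L$ with an end $l_k$, $k\ge1$, is called a \emph{side block} and has level $k-1$. The remaining levels are at our disposal. We can arrange that
\begin{equation}\label{e:levels}
\sum_{I\subset D}c_I2^{-k(I)}<\infty.
\end{equation}
Indeed, let $s_m$ be the sum of $c_I$ over the blocks containing $l_{m+1}$. Cut $L_m$ into $n_m$ parts, where $s_m2^{-n_m}\le2^{-m}$, and renumber. The parts of the former $L_{m+1}$ and the side blocks at the former $l_{m+1}$ now contribute at most $2s_m2^{-n_m}$. Then choose the remaining levels large enough.

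\emph{Step 4: the map.} Put $f(l_k)=l_{k-1}$ for $k\ge1$, and in case (I) put $f(a_n')=a_{n+1}'$. Send all other vertices to $p$. On each block let $f$ be a walk, as follows.
\begin{itemize}
\item For $k\ge1$, $L_k$ is mapped homeomorphically onto $L_{k-1}$.
\item A block $I\subset D$ not in $L$ is mapped onto the subarc of $L$ between $l_{k(I)}$ and $p$. This is done homeomorphically for a side block, and out from $p$ and back otherwise.
\item On $A_n$ the map runs from $p$ to $a_{n+1}$ along an arc in $D$ and crosses $A_{n+1}$. In case (II) it then returns to $p$ along an arc in $D$. These arcs are chosen to shrink to $p$.
\item On $O=L_0$ the map follows $\gamma$, with $N_k$ extra round trips over $L_k$, $k\ge1$, during the final run along $L$. The integers $N_k\ge0$ are fixed in Step 5.
\end{itemize}
By Lemma~\ref{l:tame}(iii), $f$ is continuous. The subarcs of blocks which $f$ maps homeomorphically onto single blocks form an infinite Markov partition $\P$. Identify each block with $[0,1]$. Parametrize the walks so that $f$ is affine on each $i\in\P$, and so that each $i$ lying in $O$ or in some $A_n$ has length at most $1/2$.

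An infinite path which enters $D$ must reach $O$. So every infinite path visits $O\cup\bigcup_nA_n$ infinitely often, and its cylinders shrink to a point. Consequently each nonempty open set contains a cylinder, and one of its images contains $O$. Since $f^n(O)\supset D\cup A_0\cup\dots\cup A_{n-1}$ for $n\ge1$, the map $f$ is mixing.

\emph{Step 5: first returns.} Form the directed multigraph on the blocks with one arrow from $I$ to $J$ for each $i\in\P$ with $i\subset I$ and $f(i)=J$. Let $B$ be its adjacency matrix. Let $w_I(z)$ be the sum of $z^n$ over the routes from $I$ to $O$ in this multigraph which meet $O$ only at their end, $n$ being the number of arrows. Then $w_O=1$ and $w_I=z(Bw)_I$ for $I\ne O$, while $\Phi(z)=z(Bw)_O$ is the generating function of first returns to $O$. The $w_I$ do not depend on the $N_k$.

Let $z\le1/2$. Then $w_{L_k}=z^k$, and the other blocks $I\subset D$ satisfy $w_I\le2z\sum_{k\ge k(I)}z^k\le2z^{k(I)}$. The walk on $A_n$ crosses each block of $D$ at most twice, so $w_{A_n}\le2\sum_{I\subset D}w_I$. By \eqref{e:levels} all these numbers are finite, and
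\[
\Phi(z)=\Phi_0(z)+\sum_{k\ge1}2N_kz^{k+1},\qquad
\Phi_0(z)=z\Bigl(2w_{A_0}+\sum_{I\subset D}c_Iw_I\Bigr),
\]
where $\Phi_0(z)\to0$ as $z\to0$. Fix $\Lambda\ge2$ with $\Phi_0(1/\Lambda)<1/2$ and put $N_k=\lfloor\Lambda^k/(4k^2)\rfloor$. Then
\begin{equation}\label{e:Phi}
\Phi(z)<1\ \text{ for }z\le1/\Lambda,\qquad\Phi(z)=\infty\ \text{ for }z>1/\Lambda.
\end{equation}

For $\lambda\ge\Lambda$ put $z=1/\lambda$ and $\kappa=\lambda(1-\Phi(z))/2$, and define
\[
u_I=w_I\quad(I\subset D),\qquad u_{A_n}=w_{A_n}+\kappa\lambda^n.
\]
The only arrows into the blocks $A_n$ are two from $O$ to $A_0$ and one from each $A_n$ to $A_{n+1}$. Hence $Bu=\lambda u$, and $v_i=u_{f(i)}$ is a $\lambda$-eigenvector of $M$. In particular $\lambda_M\le\Lambda$. Take $b\in\P$ with $b\subset O=f(b)$. Then $\sum_nm_{bb}(n)z^n\ge z\Phi(z)$, so \eqref{e:Phi} gives $e^{\htop(f)}=\lambda_M=\Lambda$.

Suppose finally that $f$ has a model of some constant slope $\lambda$, and let $\mu$ be as in Lemma~\ref{l:nec}. Then $\mu(O)=\lambda\mu(b)$ is positive and finite. A first return of length $n$ corresponds to a subarc of $O$ of measure $\lambda^{-n}\mu(O)$, and these subarcs have disjoint interiors. A point $x\in O\setminus Q$ outside all of them has $f^{n+1}(x)\in A_n$ for every $n$, and there are at most two such points. Thus $\Phi(1/\lambda)=1$, which contradicts \eqref{e:Phi}.
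\end{proof}

\section{Optimal Lipschitz constants in Hausdorff dimension one}\label{s:lip}

If $f$ is a Lipschitz self-map of a compact metric space $(X,\varrho)$ of finite Hausdorff dimension, then by \cite{DZG,Mi}
\begin{equation}\label{e:DZG}
\htop(f)\le\HD_\varrho(X)\cdot\log^+\Lip_\varrho(f).
\end{equation}
By \cite[Theorem 5.4]{BBPRV}, compatible metrics bring the right side arbitrarily close to the entropy when $f$ is a locally eventually onto Markov map of a tame graph. Question~5.5 of that paper asks whether mixing is enough, and S.~Roth and Z.~Roth \cite[Section 2.1]{RR} ask whether the conclusion can fail for some interval map. Continuity turns out to be the only hypothesis needed.

\begin{theorem}\label{t:lip}
Let $f$ be a continuous map of a tame graph $G$ with $h=\htop(f)<\infty$, and let $\lambda>1$. Then there is a compatible metric $\varrho$ on $G$ with
\[
\Lip_\varrho(f)\le\lambda\qquad\text{and}\qquad\HD_\varrho(G)=\max\{1,\,h/\log\lambda\}.
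\]
\end{theorem}

Taking $\lambda=e^h$, or letting $\lambda\to1$ if $h=0$, we obtain the following.

\begin{corollary}
For every continuous map of a tame graph with finite entropy, the infimum of the right side of \eqref{e:DZG} over compatible metrics equals $\htop(f)$. If $\htop(f)>0$, it is attained by a metric with $\HD_\varrho(G)=1$ and $\Lip_\varrho(f)=e^{\htop(f)}$.
\end{corollary}

The proof is a dynamical version of Szpilrajn's category argument \cite{Sz}. Generic observables, and partitions whose boundaries are rarely visited, are ideas familiar from Lindenstrauss's work on mean dimension \cite{Li}.

We first build such a partition. Take $J_1,\dots,J_r$ and $K_1,\dots,K_m$ as in Lemma~\ref{l:tame}(iv). In $\prod_kJ_k^\circ$, each of the conditions
\[
f^t(y_k)=y_{k'}\quad(t\ge1,\ k\ne k'),\qquad y_k\in\partial\{x\colon f^t(x)=x\}\quad(t\ge1)
\]
defines a closed nowhere dense set. By Baire's theorem we can choose $(y_1,\dots,y_r)$ satisfying none of them. Let $U_l$ be the union of $K_l$ and the components of the sets $J_k\setminus\{y_k\}$ which meet it. The open sets $U_l$ and the points $y_k$ form a finite partition $\xi$ of $G$. For any $q$, all sufficiently small arcs $V_k\subset J_k^\circ$ with $y_k\in V_k^\circ$ have the following property:
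\begin{itemize}
\item[$(*_q)$] for each $k$ and $1\le t\le q$, either $f^t$ is the identity on $V_k$, or $f^t(V_k)\subset U_l\setminus\bigcup_{k'}V_{k'}$ for some $l$.
\end{itemize}
The \emph{$n$-name} of $x$ is the list of the members of $\xi$ containing $x,f(x),\dots,f^{n-1}(x)$. Let $Z_n$ be the number of $n$-names which occur.

\begin{lemma}\label{l:names}
$\limsup_n\frac1n\log Z_n\le h$.
\end{lemma}

\begin{proof}
Fix $q$ and arcs $V_k$ with $(*_q)$. Let $\mathcal V$ be the open cover by the sets $U_l$ and $V_k^\circ$. Then $G$ is covered by at most $e^{(h+o(1))n}$ sets $E\in\bigvee_{t<n}f^{-t}\mathcal V$.

Fix such a set $E$ and a window of at most $q$ consecutive times below $n$. As long as $f^t(E)$ lies in a single $U_l$, all points of $E$ have the same symbol. At the first other time in the window, $f^t(E)$ lies in some $V_k$, which meets at most three members of $\xi$. By $(*_q)$ the symbol at this time determines the rest of the window. So the points of $E$ have at most $3^{\lceil n/q\rceil}$ different $n$-names. Let $n\to\infty$ and then $q\to\infty$.
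\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
Let $\mathcal C$ be the complete space of continuous maps $u\colon G\to[0,1]^3$, where the cube carries the maximum norm. For $u\in\mathcal C$ put
\[
\varrho_u(x,y)=\sup_{t\ge0}\lambda^{-t}\,|u(f^t(x))-u(f^t(y))|.
\]
This is a continuous pseudometric satisfying $\varrho_u(f(x),f(y))\le\lambda\varrho_u(x,y)$, and $|\varrho_u-\varrho_{u'}|\le2\|u-u'\|$. If $u$ is an embedding, then $\varrho_u$ is a compatible metric. Since $G$ is compact and one-dimensional, the embeddings form a dense $G_\delta$ subset of $\mathcal C$ by the Menger--N\"obeling theorem \cite[Theorem V.2]{HW}.

Let $s>s_0=\max\{1,h/\log\lambda\}$ and $\eps>0$. Let $\mathcal U(s,\eps)$ be the set of $u\in\mathcal C$ for which $G$ has a finite cover $\mathcal E$ with $\sum_{E\in\mathcal E}(\diam_{\varrho_u}E)^s<\eps$. This set is open. We show that it is dense.

Let $u_0\in\mathcal C$ and $\eta>0$. Construct $\xi$ as above, with the sets $J_k$ and $K_l$ so small that $u_0$ varies by less than $\eta$ on each of them. Pick $z_l\in u_0(K_l)$. Given $n$, take arcs $V_k$ with $(*_n)$. Put $u=z_l$ on $U_l\setminus\bigcup_kV_k^\circ$, and on each $V_k$ let $u$ run along the segment between its values at the two ends. Then $u\in\mathcal C$ and $\|u-u_0\|\le2\eta$.

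For $x\in G$ let $\tau$ be the first time $t<n$ with $f^t(x)\in\bigcup_kV_k$, and let $\tau=n$ if there is none. Sort the points of $G$ by $\tau$ and by their $\tau$-name. If $\tau<n$, sort them further by the arc $V_k$ containing $f^\tau(x)$, and by which of $\lceil\lambda^{n-\tau}\rceil$ equal parts of the segment $u(V_k)$ contains $u(f^\tau(x))$.

Let $x,y$ belong to the same class. The distance $|u(f^t(x))-u(f^t(y))|$ is zero for $t<\tau$. By $(*_n)$ it is at most $\lambda^{\tau-n}$ for $\tau\le t<n$, and it is at most $1$ for $t\ge n$. So each class has $\varrho_u$-diameter at most $\lambda^{-n}$.

Fix $\theta$ with $\max\{\lambda,e^h\}<\theta<\lambda^s$. By Lemma~\ref{l:names} there is $C$ with $Z_\tau\le C\theta^\tau$ for all $\tau$. The number of classes is at most
\[
Z_n+\sum_{\tau<n}2rZ_\tau\lambda^{n-\tau}\le C(1+2rn)\theta^n.
\]
Here $C$ and $r$ do not depend on $n$, so $C(1+2rn)\theta^n\lambda^{-sn}<\eps$ for large $n$. Then $u\in\mathcal U(s,\eps)$, which proves density.

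By Baire's theorem, some embedding $u$ lies in $\mathcal U(s,\eps)$ for all rational $s>s_0$ and $\eps>0$. The metric $\varrho=\varrho_u$ has $\Lip_\varrho(f)\le\lambda$ and $\HD_\varrho(G)\le s_0$. The reverse inequality for the dimension follows from \eqref{e:DZG} and from the fact that a continuum has Hausdorff dimension at least one.
\end{proof}

\end{document}
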